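\documentclass[letterpaper]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bn}{\bar{\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pf}[1]{\smallskip\noindent\textbf{#1. }}
\newcommand{\epf}{\hfill$\blacksquare$\smallskip}

\begin{document}
\title[The Ergodic Theorem for Continuous Capacities]{The Ergodic Theorem for Continuous Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a continuous invariant capacity to satisfy the Ergodic Theorem, with no assumption of convexity, subadditivity, or nonempty core. For ergodic capacities, the condition amounts to being controlled by a probability. It is not automatic: from Talagrand's submeasure we construct a continuous capacity, with subadditive conjugate, under which a binary process is exchangeable and has trivial tail, while its averages oscillate between $0$ and $1$ almost surely.
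\end{abstract}

\maketitle

\section{Introduction}

This paper determines the continuous invariant capacities for which Birkhoff's Ergodic Theorem holds. Let $\tau$ be a measurable transformation of a measurable space $(\Omega,\F)$, and let $\nu$ be a $\tau$-invariant capacity. Cerreia-Vioglio, Maccheroni, and Marinacci \cite[Theorem 2]{CMM} proved that the time averages
\begin{equation*}
M_nf=\frac1n\sum_{k=0}^{n-1}f\circ\tau^{k}
\end{equation*}
of a bounded measurable function converge $\nu$-almost surely when $\nu$ is a lower probability, that is, the minimum of a compact set of probability measures. Their conclusion was sharpened by Feng, Wu, and Zhao \cite{FWZ}, Sheng and Song \cite{SS}, and Feng, Huang, Liu, and Zhao \cite{FHLZ1,FHLZ2}. In these ergodic theorems the capacity is still represented by a set of probabilities. Here we assume only that it is monotone, continuous, and invariant.

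Call an event \emph{sparse} if the frequency with which orbits visit it tends to $0$ uniformly, and let $\kappa(\nu)$ be the supremum of the conjugate capacity $\bn$ over sparse events. Our main result (Theorem \ref{thm:main}) is the identity
\begin{equation*}
\min_{f\text{ bounded}}\ \nu\left(\left\{\lim\nolimits_nM_nf\text{ exists}\right\}\right)=1-\kappa(\nu).
\end{equation*}
Thus the Ergodic Theorem holds if and only if $\kappa(\nu)=0$. This is the case whenever $\nu$ is controlled by a finitely additive probability (Theorem \ref{thm:control}), as every lower probability is. If $\nu$ is ergodic, control is also necessary, and the limits are described by finitely many ergodic probability measures (Theorem \ref{thm:erg}). A subadditive ergodic theorem (Theorem \ref{thm:sub}) and a Strong Law of Large Numbers (Theorem \ref{thm:SLLN}) hold in the same generality.

One may then ask whether $\kappa(\nu)=0$ for \emph{every} continuous invariant capacity. The answer is negative, even if $\nu$ is superadditive and ergodic and $\bn$ is subadditive (Theorem \ref{thm:counter}). The example is built on Talagrand's solution \cite{Tal} of Maharam's problem, which we quote and do not reprove. Some such input is unavoidable, since any example of this kind is itself a solution of that problem.

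\section{Mathematical Preliminaries}

\subsection{Set functions}

Let $(\Omega,\F)$ be an arbitrary measurable space. The elements of $\F$ are called events, and $B(\Omega,\F)$ is the space of bounded measurable real functions. A monotone set function $\nu:\F\rightarrow[0,\infty)$ with $\nu(\emptyset)=0$ is

\begin{enumerate}
\item[(i)] \emph{a capacity} if $\nu(\Omega)=1$;

\item[(ii)] \emph{subadditive}, or \emph{a submeasure}, if $\nu(A\cup B)\leq\nu(A)+\nu(B)$ for all $A$ and $B$;

\item[(iii)] \emph{superadditive} if $\nu(A\cup B)\geq\nu(A)+\nu(B)$ for all disjoint $A$ and $B$;

\item[(iv)] \emph{continuous from above} (resp., \emph{below}) if $\nu(A_n)\rightarrow\nu(A)$ whenever $A_n\downarrow A$ (resp., $A_n\uparrow A$), and \emph{continuous} if it is both;

\item[(v)] \emph{exhaustive} if $\nu(A_n)\rightarrow0$ for every disjoint sequence $\{A_n\}$.
\end{enumerate}

We follow the terminology of \cite{CMM}. A \emph{probability} is a finitely additive capacity, and a \emph{probability measure} is a countably additive one. A \emph{lower probability} is the setwise minimum of a set of probability measures which is compact for setwise convergence; it is always continuous. The \emph{core} of $\nu$ is the set of probabilities $P\geq\nu$, and the \emph{conjugate} of $\nu$ is $\bn(A)=1-\nu(A^c)$. A property holds \emph{$\nu$-a.s.} if it holds on an event $A$ with $\nu(A)=1$, that is, with $\bn(A^c)=0$. Integrals with respect to capacities are Choquet integrals.

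If $\nu$ is continuous, then so is $\bn$, and
\begin{equation}\label{eq:fatou}
\bn\left(\limsup\nolimits_nA_n\right)\geq\limsup\nolimits_n\bn(A_n)
\end{equation}
for every sequence of events. Without subadditivity, the union of two $\bn$-null events need not be $\bn$-null.

\subsection{Control}

\begin{definition}
A probability $m$ controls a capacity $\nu$ if for each $\eps>0$ there is $\delta>0$ such that $m(A)<\delta$ implies $\bn(A)\leq\eps$. The capacity $\nu$ is controlled if some probability controls it.
\end{definition}

By (\ref{eq:fatou}) and the Borel--Cantelli Lemma, a probability measure $P$ controls a continuous capacity $\nu$ as soon as $P(A)=0$ implies $\bn(A)=0$.

Lower probabilities are controlled (see \cite[Theorem 4.2]{MM}). Hence so is every capacity $h(\nu_1,\dots,\nu_k)$, where $h$ is continuous and increasing and each $\nu_i$ is a lower probability or the conjugate of one. This includes continuous distortions and mixtures of lower and upper probabilities, whose cores may be empty. If $\bn$ is subadditive, then by Kalton and Roberts \cite{KR} $\nu$ is controlled if and only if, for each $\eps>0$, the disjoint families of events with $\bn>\eps$ have bounded size.

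\section{Ergodic Theorems}

\subsection{Invariant Capacities and Sparse Events}

Fix a measurable map $\tau:\Omega\rightarrow\Omega$, not necessarily invertible, and let $\G=\{A\in\F:\tau^{-1}A=A\}$. As in \cite{CMM}, a capacity $\nu$ is \emph{invariant} if $\nu(\tau^{-1}A)=\nu(A)$ for all $A\in\F$, and \emph{ergodic} if $\nu(\G)=\{0,1\}$. Both properties pass to $\bn$. For an event $A$, set
\begin{equation*}
s_n(A)=\sup_{\omega\in\Omega}M_n1_A(\omega).
\end{equation*}

\begin{definition}
An event $K$ is sparse if $s_n(K)\rightarrow0$. The defect of a capacity $\nu$ is
\begin{equation*}
\kappa(\nu)=\sup\left\{\bn(K):K\text{ is sparse}\right\}.
\end{equation*}
\end{definition}

We have $s_n(A\cup B)\leq s_n(A)+s_n(B)$ and $s_n(\tau^{-1}A)\leq s_n(A)$. So finite unions and preimages of sparse events are sparse. A sparse event is null for every invariant probability measure $P$, because $P(K)=\int M_n1_K\,dP\leq s_n(K)$.

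The defect bounds the size of the events that classical ergodic theory discards. A \emph{compact factor} consists of a compact metric space $X$, a continuous map $T:X\rightarrow X$, and a measurable map $g:\Omega\rightarrow X$ with $g\circ\tau=T\circ g$.

\begin{definition}
An event $N$ is exceptional if $N\subseteq g^{-1}(Z)$ for some compact factor $(X,T,g)$ and some Borel set $Z\subseteq X$ which is null for all $T$-invariant probability measures.
\end{definition}

\begin{proposition}\label{pro:transfer}
Countable unions of exceptional events are exceptional. If $\nu$ is a continuous capacity, then $\bn(N)\leq\kappa(\nu)$ for every exceptional event $N$.
\end{proposition}

\subsection{Ergodic Theorem}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\nu$ be a continuous invariant capacity. For each $f\in B(\Omega,\F)$,
\begin{equation}\label{eq:main}
\nu\left(\left\{\lim\nolimits_nM_nf\text{ exists}\right\}\right)\geq1-\kappa(\nu).
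\end{equation}
The bound is attained by an indicator. More precisely, there is an event $B$ such that
\begin{equation}\label{eq:osc}
\bn\left(\left\{\liminf\nolimits_nM_n1_B=0\text{ and }\limsup\nolimits_nM_n1_B=1\right\}\right)=\kappa(\nu).
\end{equation}
\end{theorem}

As a consequence, the strong and the weak forms of the Ergodic Theorem are equivalent.

\begin{corollary}\label{cor:main}
For a continuous invariant capacity $\nu$, the following are equivalent:
\begin{enumerate}
\item[(i)] for each $f\in B(\Omega,\F)$ there is $f^\star\in B(\Omega,\G)$ such that $M_nf\rightarrow f^\star$ $\nu$-a.s.;

\item[(ii)] $\lim_{n,k\rightarrow\infty}\bn(\{|M_n1_B-M_k1_B|>\eps\})=0$ for each event $B$ and each $\eps>0$;

\item[(iii)] $\bn(K)=0$ for each sparse event $K$.
\end{enumerate}
\end{corollary}

Both halves of continuity are needed. On $\mathbb{Z}$, with $\tau(n)=n+1$, let $\nu(A)=1$ for all $A\neq\emptyset$. This capacity is invariant and continuous from below, and $\kappa(\nu)=0$, but some bounded function has everywhere divergent averages. On $\{0,1,2,\dots\}$, with $\tau(n)=\max\{n-1,0\}$, let $\nu(A)=0$ for all $A\neq\Omega$. This capacity is invariant and continuous from above, and $\kappa(\nu)=1$ because $\{1\}$ is sparse, but all averages converge everywhere.

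The next result gives a sufficient condition for $\kappa(\nu)=0$ which does not involve $\tau$. It also identifies the limit and allows unbounded functions.

\begin{theorem}\label{thm:control}
Let $\nu$ be an invariant capacity which is continuous from above. If $\nu$ is controlled, then it is controlled by an invariant probability measure $P$. In particular, $\kappa(\nu)=0$ and, for each $f\in L^1(P)$,
\begin{equation*}
\lim\nolimits_nM_nf=E_P(f\mid\G)\qquad\nu\text{-a.s.}
\end{equation*}
\end{theorem}

For lower probabilities, this recovers the convergence statement of \cite[Theorem 2]{CMM}; see also \cite[Section 2]{FHLZ1} for the domination of a lower probability by the invariant members of its core. In general, control is not necessary: if $\tau$ is the identity, every capacity has defect $0$. Under ergodicity it is.

\begin{theorem}\label{thm:erg}
Let $\nu$ be a continuous, invariant, and ergodic capacity. Then $\kappa(\nu)\in\{0,1\}$, and the following are equivalent:
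\begin{enumerate}
\item[(i)] $\kappa(\nu)=0$;

\item[(ii)] $\nu$ is controlled;

\item[(iii)] $\nu$ is controlled by the average of finitely many distinct ergodic invariant probability measures $P_1,\dots,P_r$.
\end{enumerate}
In this case, the $P_i$ and a partition $E_1,\dots,E_r\in\G$ of $\Omega$ can be chosen so that:
\begin{enumerate}
\item $P_i(E_i)=1$ for all $i$ and, for each $f\in\bigcap_iL^1(P_i)$,
\begin{equation*}
\lim\nolimits_nM_nf=f^\star:=\sum_{i=1}^r\left(\int f\,dP_i\right)1_{E_i}\qquad\nu\text{-a.s.}
\end{equation*}

\item If $\bn$ is subadditive, then $\int f^\star d\nu=\min_i\int f\,dP_i$ and $\int f^\star d\bn=\max_i\int f\,dP_i$. In particular,
\begin{equation*}
\int f^\star d\nu\leq\lim\nolimits_nM_nf\leq\int f^\star d\bn\qquad\nu\text{-a.s.}
\end{equation*}
\end{enumerate}
\end{theorem}

For lower probabilities, the last display is the second part of \cite[Theorem 2]{CMM}, and the finiteness of the number of ergodic components is due to \cite{SS} and \cite{FHLZ2}. In our setting there may be no core in which to look for the $P_i$, and we obtain them from the time averages themselves.

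\subsection{Subadditive Ergodic Theorem}

A sequence $\{S_n\}$ of real measurable functions is \emph{subadditive} if $S_{n+k}\leq S_n+S_k\circ\tau^n$ for all $n,k\in\N$.

\begin{theorem}\label{thm:sub}
If $\nu$ is a continuous capacity and $\{S_n\}$ is subadditive, then
\begin{equation*}
\bn\left(\left\{\sup\nolimits_nM_nS_1^+<\infty\text{ and }S_n/n\text{ has no limit in }[-\infty,\infty)\right\}\right)\leq\kappa(\nu).
\end{equation*}
In particular, $S_n/n$ converges $\nu$-a.s. if $\kappa(\nu)=0$ and $S_1$ is bounded above. If $\nu$ is controlled by an invariant probability measure $P$, it suffices that $S_1^+\in L^1(P)$.
\end{theorem}

Hence Birkhoff's theorem for a continuous invariant capacity implies Kingman's. The versions of the latter in \cite[Theorem 3]{CMM} and \cite{FHLZ1} are for lower probabilities on standard spaces, and for sequences with $|S_n|\leq cn$.

\section{Strong Law of Large Numbers}

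Let $\mathbf{f}=\{f_n\}_{n\in\N}$ be a sequence of measurable functions with values in an interval $[-c,c]$, and let $\nu_{\mathbf{f}}=\nu\circ\mathbf{f}^{-1}$ be its law on $[-c,c]^{\N}$. As in \cite{CMM}, $\mathbf{f}$ is \emph{stationary} if $(f_n,\dots,f_{n+k})$ and $(f_{n+1},\dots,f_{n+k+1})$ have the same law under $\nu$ for all $n$ and $k$. It is \emph{ergodic} if $\nu_{\mathbf{f}}$ is ergodic for the shift.

\begin{theorem}\label{thm:SLLN}
Let $\nu$ be a continuous controlled capacity. If $\mathbf{f}$ is stationary, then $\frac1n\sum_{k=1}^nf_k$ converges $\nu$-a.s. If $\mathbf{f}$ is also ergodic, then the limit belongs $\nu$-a.s. to a fixed finite set.
\end{theorem}

For convex $\nu$, \cite[Theorem 4]{CMM} places the limit between $\int f_1d\nu$ and $\int f_1d\bn$. These bounds do not survive in our generality, as one sees by taking $\nu=\sqrt{P}$ with $P$ the law of a fair coin.

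Our last result shows that control cannot be dropped from Theorem \ref{thm:SLLN}, and that the defect in Theorem \ref{thm:main} can equal $1$.

\begin{theorem}\label{thm:counter}
There is a continuous capacity $\nu$ on the Borel sets of $\{0,1\}^{\N}$ such that:
\begin{enumerate}
\item $\nu$ is superadditive and $\bn$ is subadditive.

\item $\nu$ is invariant under $(\xi_n)\mapsto(\xi_{\theta(n)})$ for every injective $\theta:\N\rightarrow\N$. In particular, the coordinate process is stationary and exchangeable.

\item For each tail event $A$, either $\nu(A)=1$ or $\nu(A^c)=1$.

\item We have
\begin{equation*}
\nu\left(\left\{\xi:\liminf_n\frac1n\sum_{k=1}^n\xi_k=0\text{ and }\limsup_n\frac1n\sum_{k=1}^n\xi_k=1\right\}\right)=1.
\end{equation*}
\end{enumerate}
\end{theorem}

By points 1 and 3, $\nu$ is ergodic for the shift, and $\bn$ is ergodic in the stronger sense of \cite{FWZ}. A nonempty core does not rescue the Ergodic Theorem either. If $P$ is the law of a fair coin, then $\min\{\nu,P\}$ is continuous, invariant, and ergodic, has $P$ in its core, and gives capacity $0$ to the event that the averages converge.

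Stationary set functions as in point 1 under which bounded averages diverge were first constructed by Kumar and Fine \cite{KF}, Grize and Fine \cite{GF}, and Papamarcou and Fine \cite{PF}. Where those constructions impose continuity, they do so along restricted classes of sets, such as the cylinders. In Theorem \ref{thm:counter}, continuity holds along all monotone sequences of Borel sets. By Theorem \ref{thm:SLLN}, this forces $\bn$ to be an exhaustive submeasure that no probability controls, and the existence of such a submeasure is the negative solution of Maharam's problem. Finally, for laws of large numbers under capacities that are not continuous, which are outside our scope, see Huang, Liu, Peng, and Qu \cite{HLPQ} and Zhang \cite{Zha}.

\appendix

\section{Two Lemmas on Continuous Capacities}

The first lemma is a special case of Choquet's capacitability theorem \cite{Cho}. We include the short proof.

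\begin{lemma}\label{lem:inner}
If $\mu$ is a continuous capacity on the Borel sets of a compact metric space, then $\mu(A)=\sup\{\mu(K):K\subseteq A\text{ compact}\}$ for each Borel set $A$.
\end{lemma}

\pf{Proof}Let $\mathcal{R}$ be the class of Borel sets $A$ such that
\begin{equation*}
\mu(C\cap A)=\sup\{\mu(C\cap K):K\subseteq A\text{ compact}\}\qquad\text{for all Borel sets }C.
\end{equation*}
By continuity from below, $\mathcal{R}$ contains the $F_\sigma$ sets and is closed under increasing unions. Let $A_n\downarrow A$ with $A_n\in\mathcal{R}$, and let $t<\mu(C\cap A)$. We can choose recursively compact sets $K_n\subseteq A_n$ with $\mu(C\cap A\cap K_1\cap\dots\cap K_n)>t$. Then $K=\bigcap_nK_n$ is a compact subset of $A$ and $\mu(C\cap K)\geq t$. So $\mathcal{R}$ is a monotone class. It contains the algebra of sets that are both $F_\sigma$ and $G_\delta$, hence all Borel sets.\epf

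\begin{lemma}\label{lem:finite}
Let $\mu$ be a continuous $\{0,1\}$-valued capacity on a $\sigma$-algebra $\G$ of subsets of $\Omega$. There are a partition $E_1,\dots,E_q\in\G$ of $\Omega$ and $\{0,1\}$-valued probability measures $u_1,\dots,u_q$ on $\G$, with $u_i(E_i)=1$, such that
\begin{equation}\label{eq:game}
u_i(E)\leq u_i(E')\text{ for all }i\quad\Longrightarrow\quad\mu(E)\leq\mu(E').
\end{equation}
If $\mu$ is subadditive, then $\mu=\max_iu_i$.
\end{lemma}

\pf{Proof}\textit{Step 1. If $\G$ is the Borel $\sigma$-algebra of a compact metric space, then there is a finite set $F$ such that $\mu(A)$ depends only on $A\cap F$.}

Call $A$ winning if $\mu(A)=1$. By Lemma \ref{lem:inner}, each winning set contains a winning compact set. The intersection of a chain of compact sets is the intersection of countably many of them. So, by continuity and Zorn's Lemma, each winning set contains a minimal winning compact set $K$.

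Such a $K$ is finite. Indeed, if $x\in K$ were not isolated in $K$, then the sets $\{x\}\cup\{y\in K:\operatorname{dist}(x,y)\geq1/n\}$ would be proper compact subsets of $K$ increasing to $K$, giving $\mu(K)=0$.

Suppose there were infinitely many distinct minimal sets $K_n$. Their union is countable, so along a subsequence $1_{K_n}$ converges pointwise to some $1_L$. By continuity, $L$ is winning, and so it contains a minimal set $K$. Since $K$ is finite, $K\subseteq K_n$ for all large $n$ in the subsequence. Minimality gives $K_n=K$, a contradiction. We can thus take for $F$ the union of the minimal sets.

\smallskip

\textit{Step 2. The general case.} Let $\mathcal{J}$ be the class of $J\in\G$ such that $\mu(H\cup J)=\mu(H\setminus J)$ for all $H\in\G$. By monotonicity and continuity, $\mathcal{J}$ is a $\sigma$-ideal, and two sets that differ by an element of $\mathcal{J}$ have the same capacity. Also, $\Omega\notin\mathcal{J}$.

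Suppose that $D_1,D_2,\dots\in\G\setminus\mathcal{J}$ are disjoint, and choose $H_n\in\G$ with $\mu(H_n\cup D_n)\neq\mu(H_n\setminus D_n)$. The indicators of all these sets define a measurable map $e$ from $\Omega$ into a Cantor space. Write $D_n=e^{-1}(D_n')$ and $H_n=e^{-1}(H_n')$, with the $D_n'$ disjoint. Step 1, applied to $\mu\circ e^{-1}$, gives a finite set $F$. For $n$ such that $D_n'\cap F=\emptyset$, we get $\mu(H_n\cup D_n)=\mu(H_n\setminus D_n)$, a contradiction.

Thus the Boolean algebra $\G/\mathcal{J}$ has no infinite disjoint family, and so it is finite. Let the partition $E_1,\dots,E_q$ represent its atoms. Set $u_i(E)=1$ if $E_i\setminus E\in\mathcal{J}$, and $u_i(E)=0$ otherwise. Since $\mathcal{J}$ is a $\sigma$-ideal, $u_i$ is a probability measure. Moreover, $\mu(E)=\mu(\bigcup\{E_i:u_i(E)=1\})$, which gives (\ref{eq:game}). If $\mu$ is subadditive, every $\mu$-null set lies in $\mathcal{J}$. Then $\mu(E_i)=1$ for all $i$, and $\mu=\max_iu_i$.\epf

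\section{Talagrand's Submeasure}

Let $\Gamma$ be the compact group $\prod_{n\geq1}\mathbb{Z}/2^n\mathbb{Z}$, with Haar probability measure $\gamma$. Let $\mathcal{B}$ be the algebra of its clopen sets, and $\mathcal{B}_m$ the algebra of sets that depend only on the first $m$ coordinates. For an atom $a$ of $\mathcal{B}_m$, the map $\pi_a:\Gamma\rightarrow a$ replaces the first $m$ coordinates by those that define $a$. We recall the construction of \cite[Sections 3--4]{Tal}, which is summarized in \cite[Section 2]{Sel}.

Given a submeasure $\psi$ on $\mathcal{B}$ and a finite set $I\subseteq\N$, a set $Y\in\mathcal{B}$ is \emph{$(I,\psi)$-thin} if, for all $m<n$ in $I$ and each atom $a$ of $\mathcal{B}_m$, there is $H\in\mathcal{B}_n$ with
\begin{equation}\label{eq:thin}
H\subseteq a\setminus Y\quad\text{and}\quad\psi(\pi_a^{-1}H)\geq1.
\end{equation}
For a class $\mathcal{C}$ of triples $(Y,I,w)$, let $\varphi_{\mathcal{C}}(A)$ be the infimum of the sum of the weights $w$ over the finite subclasses whose sets $Y$ cover $A$. Let $\{N_k\}$ be the rapidly increasing sequence of integers fixed in \cite{Tal}, and set
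\begin{equation*}
w_k(I)=2^{-k}\left(N_k/|I|\right)^{1/(k+5)^3}\qquad\text{for }1\leq|I|\leq N_k.
\end{equation*}
The class $\mathcal{D}$ consists of all triples $(\bigcap_{n\in I}\{x:x_n\neq t_n\},I,w_k(I))$. For each $p$, put $\mathcal{C}_{p,p}=\mathcal{D}$ and define, by downward induction on $k<p$,
\begin{equation*}
\mathcal{E}_{k,p}=\{(Y,I,w_k(I)):Y\text{ is }(I,\varphi_{k+1,p})\text{-thin}\},\qquad\mathcal{C}_{k,p}=\mathcal{C}_{k+1,p}\cup\mathcal{E}_{k,p},
\end{equation*}
where $\varphi_{k,p}=\varphi_{\mathcal{C}_{k,p}}$. Fix a free ultrafilter $\mathcal{U}$ on $\N$. Let $\mathcal{C}$ consist of $\mathcal{D}$ and of the triples that, for some $k$, belong to $\mathcal{E}_{k,p}$ for $\mathcal{U}$-almost all $p$. We use two results of Talagrand:

\begin{enumerate}
\item[(T1)] $\varphi_{1,p}(\Gamma)\geq8$ for all $p$ (the main estimate, \cite[Section 5]{Tal});

\item[(T2)] $\varphi_{\mathcal{C}}$ is exhaustive on $\mathcal{B}$ (\cite[Section 6]{Tal}).
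\end{enumerate}

Points (a) and (b) of the next lemma are known properties of this construction (see \cite[Section 5]{Sel}, where they are traced to Fremlin and to Christensen). We know of no reference for the zero--one law (c).

\begin{lemma}\label{lem:tal}
There is a continuous subadditive capacity $\varphi$ on the Borel sets of $\Gamma$ such that $\mathcal{B}$ is dense for the pseudometric $\varphi(A\sd A')$ and:
\begin{enumerate}
\item[(a)] $\varphi(A+g)=\varphi(A)$ for all $A$ and all $g\in\Gamma$;

\item[(b)] for each $\eps>0$ there is a compact set $K$ with $\gamma(K)=0$ and $\varphi(K^c)\leq\eps$;

\item[(c)] if $\varphi(A\sd(A+g))=0$ for all $g\in\Gamma$, then $\varphi(A)=0$ or $\varphi(A^c)=0$.
\end{enumerate}
\end{lemma}

\pf{Proof}Define $\varphi=\lim_{\mathcal{U}}\varphi_{1,p}$ on $\mathcal{B}$. We prove the statement for this submeasure, and divide by $\varphi(\Gamma)$ at the end. By (T1), $8\leq\varphi(\Gamma)\leq\varphi_{\mathcal{D}}(\Gamma)<\infty$. Each finite subclass of $\mathcal{C}$ lies in $\mathcal{C}_{1,p}$ for $\mathcal{U}$-almost all $p$. So $\varphi\leq\varphi_{\mathcal{C}}$, and $\varphi$ is exhaustive by (T2).

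We extend $\varphi$ in the standard way, by
\begin{equation*}
\varphi(A)=\inf\left\{\sum\nolimits_n\varphi(C_n):C_n\in\mathcal{B},\ A\subseteq\bigcup\nolimits_nC_n\right\}.
\end{equation*}
This set function is countably subadditive and, by compactness, agrees with the original one on $\mathcal{B}$. The closure $\mathcal{R}$ of $\mathcal{B}$ for the pseudometric is an algebra. Let $A_n\in\mathcal{R}$ be disjoint, and take $C_n\in\mathcal{B}$ with $\varphi(A_n\sd C_n)\leq\eps2^{-n}$. Then $\varphi(A_n)\leq\varphi(C_n\setminus\bigcup_{j<n}C_j)+\eps$, so $\varphi$ is exhaustive on $\mathcal{R}$. Hence every increasing sequence in $\mathcal{R}$ is Cauchy and, by countable subadditivity, converges to its union. It follows that $\mathcal{R}$ is a $\sigma$-algebra on which $\varphi$ is continuous.

\smallskip

(a) The class $\mathcal{D}$ is translation invariant, and $\pi_{a+g}^{-1}(H+g)=\pi_a^{-1}(H)+g$. By downward induction, each $\mathcal{C}_{k,p}$ and each $\varphi_{k,p}$ is translation invariant. Hence so is $\varphi$.

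\smallskip

(b) Take $I_k\subseteq\{k+1,k+2,\dots\}$ with $|I_k|=N_k$, and let $C_k$ be the set of $x$ such that $x_n=0$ for some $n\in I_k$. Then $\gamma(C_k)\leq2^{-k}$. Also $\varphi(C_k^c)\leq2^{-k}$, because $(C_k^c,I_k,2^{-k})\in\mathcal{D}$. Take $K=\bigcap_{k\geq k_0}C_k$ with $k_0$ large.

\smallskip

(c) Let $\Gamma_m$ be the finite subgroup of the $x$ with $x_n=0$ for all $n>m$. Replacing $A$ with $\bigcup_m(A+\Gamma_m)$, which differs from it by a $\varphi$-null set, we may assume that $A+\Gamma_m=A$ for all $m$. Since $\varphi(\Gamma)\geq8$, we may also assume, exchanging $A$ and $A^c$ if necessary, that $\varphi(A^c)\geq4$. We show that $\varphi(A)=0$.

Fix $k\in\N$ and $\eta\in(0,1)$. For each $m$ there is $C\in\mathcal{B}$ which does not depend on the first $m$ coordinates and satisfies $\varphi(A\sd C)<\eta$. Indeed, take $C'\in\mathcal{B}$ with $\varphi(A\sd C')<\eta/|\Gamma_m|$, set $C=\bigcap_{g\in\Gamma_m}(C'+g)$, and use (a). We can therefore choose recursively $m_1<\dots<m_{N_k}$ and, for $j<N_k$, sets $C_j\in\mathcal{B}_{m_{j+1}}$ which do not depend on the first $m_j$ coordinates and satisfy $\varphi(A\sd C_j)<\eta$. Let $I=\{m_1,\dots,m_{N_k}\}$ and $Y=\bigcap_jC_j$.

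Let $j<N_k$ and let $a$ be an atom of $\mathcal{B}_{m_j}$. The set $H=a\setminus C_j$ belongs to $\mathcal{B}_{m_{j+1}}$, is disjoint from $Y$, and satisfies $\pi_a^{-1}H=C_j^c$. Since $\varphi(C_j^c)\geq4-\eta>1$, for $\mathcal{U}$-almost all $p>k$ we have
\begin{equation*}
\varphi_{k+1,p}(C_j^c)\geq\varphi_{1,p}(C_j^c)>1\qquad\forall j<N_k.
\end{equation*}
For these $p$, (\ref{eq:thin}) shows that $Y$ is $(I,\varphi_{k+1,p})$-thin, so that $\varphi_{1,p}(Y)\leq2^{-k}$. Hence
\begin{equation*}
\varphi(A)\leq\varphi(Y)+\sum\nolimits_j\varphi(A\setminus C_j)\leq2^{-k}+N_k\eta.
\end{equation*}
Let $\eta\rightarrow0$ and then $k\rightarrow\infty$.\epf

\section{Proofs}

Any sequence $\{h_j\}$ of real measurable functions on $\Omega$ is defined on a compact factor. Take $X=([-\infty,\infty]^{\N})^{\N_0}$, let $T$ be the shift, and let $g(\omega)=((h_j(\tau^k\omega))_j)_k$. Then $h_j=\tilde h_j\circ g$ for real Borel functions $\tilde h_j$, which can be chosen bounded if $h_j$ is bounded, and an indicator if $h_j$ is an indicator. We call this the factor \emph{generated} by $\{h_j\}$. We also write $M_n$ and $s_n$ for the corresponding quantities on $(X,T)$.

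\pf{Proof of Proposition \ref{pro:transfer}}A countable product of compact factors is a compact factor, and its invariant probability measures project to invariant probability measures. This gives the first assertion.

Let $N\subseteq g^{-1}(Z)$ be exceptional, and let $K\subseteq Z$ be compact. We claim that $s_n(K)\rightarrow0$. Otherwise there are $c>0$, $n_j\rightarrow\infty$, and $x_j\in X$ such that the measures
\begin{equation*}
Q_j=\frac1{n_j}\sum_{k=0}^{n_j-1}\delta_{T^kx_j}
\end{equation*}
satisfy $Q_j(K)\geq c$. As in the Krylov--Bogolyubov theorem, a weak limit point $Q$ of $\{Q_j\}$ is $T$-invariant. Since $K$ is closed, $Q(K)\geq c$, which contradicts $Q(Z)=0$.

Thus $g^{-1}(K)$ is sparse, and $\bn(g^{-1}(K))\leq\kappa(\nu)$. Lemma \ref{lem:inner}, applied to $\bn\circ g^{-1}$, gives $\bn(N)\leq\bn(g^{-1}(Z))\leq\kappa(\nu)$.\epf

\pf{Proof of Theorem \ref{thm:main}}By Birkhoff's theorem on the factor generated by $f$, the event on which $M_nf$ diverges is exceptional. Proposition \ref{pro:transfer} gives (\ref{eq:main}), and also the inequality $\leq$ in (\ref{eq:osc}) for every $B$.

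To construct $B$, choose sparse events $H_j$ with $\bn(H_j)\rightarrow\kappa(\nu)$. We define sparse events $\emptyset=W_1\subseteq W_1'\subseteq W_2\subseteq W_2'\subseteq\cdots$ recursively. Given $W_j$, choose $l_j\geq j$ with $s_{l_j}(W_j)\leq1/j$, and let $U_j=\bigcup_{i=0}^{l_j-1}\tau^{-i}H_j$. Since $U_j$ is sparse, we can choose $n_j>l_j$ with $s_{n_j}(W_j)+s_{n_j}(U_j)\leq1/j$. Set
\begin{equation*}
W_j'=W_j\cup\bigcup_{i=n_j-l_j+1}^{n_j}\tau^{-i}H_j,\qquad W_{j+1}=W_j\cup\bigcup_{i=0}^{n_j}\tau^{-i}H_j.
\end{equation*}
Since $W_j'=W_j\cup\tau^{-(n_j-l_j+1)}U_j$, we have $s_{n_j}(W_j')\leq1/j$. Finally, let
\begin{equation*}
B=\bigcup\nolimits_j(W_j'\setminus W_j),\qquad R_j=\tau^{-n_j}H_j.
\end{equation*}

Let $\omega\in R_j$. For $0\leq i<n_j$, we have $\tau^i\omega\in\tau^{-(n_j-i)}H_j$. So $\tau^i\omega\in W_j'$ for $i<l_j$, and $\tau^i\omega\in W_{j+1}$ for $i<n_j$. Since $W_j'\setminus W_j\subseteq B$ and $B\cap W_{j+1}\subseteq W_j'$, it follows that
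\begin{equation}\label{eq:Rj}
M_{l_j}1_B(\omega)\geq1-\frac1j\quad\text{and}\quad M_{n_j}1_B(\omega)\leq\frac1j\qquad\forall\omega\in R_j.
\end{equation}
Hence the event in (\ref{eq:osc}) contains $\limsup_jR_j$. By invariance, $\bn(R_j)=\bn(H_j)\rightarrow\kappa(\nu)$, and (\ref{eq:fatou}) completes the proof.\epf

\pf{Proof of Corollary \ref{cor:main}}(i) implies (ii). As $p\rightarrow\infty$, the events $\{\sup_{n,k\geq p}|M_n1_B-M_k1_B|>\eps\}$ decrease to an event on which $M_n1_B$ diverges. By (i) and continuity, their $\bn$-capacity tends to $0$.

\smallskip

(ii) implies (iii). By (\ref{eq:Rj}), $R_j\subseteq\{|M_{l_j}1_B-M_{n_j}1_B|>1/2\}$ for $j\geq5$. So $\kappa(\nu)=\lim_j\bn(R_j)=0$.

\smallskip

(iii) implies (i). Apply (\ref{eq:main}), and take $f^\star=\limsup_nM_nf$.\epf

The next proof uses Banach limits to produce an invariant measure, a classical device that also appears in \cite{CMM}. There, countable additivity is inherited from the core. Here it comes from the decomposition of Yosida and Hewitt \cite{YH}: if $\lambda$ is a probability on $\F$, then
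\begin{equation*}
\lambda_c(A)=\inf\left\{\lim\nolimits_n\lambda(A_n):A_n\uparrow A\right\}
\end{equation*}
is the largest countably additive measure below $\lambda$.

\pf{Proof of Theorem \ref{thm:control}}Let $m$ control $\nu$. Fix a Banach limit, and let $\lambda(A)$ be its value at the sequence $\{m(\tau^{-n}A)\}_n$. Then $\lambda$ is an invariant probability.

Given $\eps\in(0,1)$, take $\delta$ from the definition of control. If $\bn(A)>\eps$, then by invariance $m(\tau^{-n}A)\geq\delta$ for all $n$, and so $\lambda(A)\geq\delta$. Moreover, $\bn$ is continuous from below. Thus, if $\bn(A)>\eps$ and $A_n\uparrow A$, then $\bn(A_n)>\eps$ eventually. It follows that
\begin{equation}\label{eq:lc}
\bn(A)>\eps\quad\Longrightarrow\quad\lambda_c(A)\geq\delta.
\end{equation}
In particular, $\lambda_c(\Omega)>0$.

The measure $\lambda_c\circ\tau^{-1}$ is countably additive and lies below $\lambda\circ\tau^{-1}=\lambda$, hence below $\lambda_c$. The two measures have the same total mass, so they are equal. Thus $P=\lambda_c/\lambda_c(\Omega)$ is an invariant probability measure, and it controls $\nu$ by (\ref{eq:lc}). Every $P$-null event is then $\bn$-null. This applies to sparse events and, by Birkhoff's theorem, to the event on which $M_nf$ does not converge to $E_P(f\mid\G)$.\epf

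\pf{Proof of Theorem \ref{thm:erg}}The event in (\ref{eq:osc}) belongs to $\G$, so $\kappa(\nu)\in\{0,1\}$. Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{thm:control}. We assume (i) and prove the remaining statements.

Apply Lemma \ref{lem:finite} to the restriction of $\bn$ to $\G$. Call an index $i$ \emph{regular} if $u_i(N)=0$ for every exceptional $N\in\G$. Taking a finite union, we find an exceptional $N_0\in\G$ with $u_i(N_0)=1$ for all indices $i$ that are not regular. By Proposition \ref{pro:transfer}, $\bn(N_0)=0$. So (\ref{eq:game}) gives, for $E\in\G$,
\begin{equation}\label{eq:reg}
u_i(E)=0\text{ for all regular }i\quad\Longrightarrow\quad\bn(E)=0.
\end{equation}
Taking $E=\Omega$ shows that some index is regular. Let the regular indices be $1,\dots,r$, and define for $i\leq r$
\begin{equation*}
P_i(A)=\int\limsup\nolimits_nM_n1_A\,du_i\qquad\forall A\in\F.
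\end{equation*}
The event on which $M_n1_A$ diverges is exceptional and belongs to $\G$, so it is $u_i$-null. Hence $P_i$ is finitely additive. It is also invariant, and it equals $u_i$ on $\G$.

We check countable additivity. Let $A_j\downarrow\emptyset$. In the factor generated by $\{1_{A_j}\}$, write $A_j=g^{-1}(C_j)$. Replacing $C_j$ with $(C_1\cap\dots\cap C_j)\setminus\bigcap_lC_l$, we may assume that $C_j\downarrow\emptyset$. For each $T$-invariant probability measure $Q$, Birkhoff's theorem gives
\begin{equation*}
\int\limsup\nolimits_nM_n1_{C_j}\,dQ=Q(C_j)\rightarrow0.
\end{equation*}
Therefore the invariant event $\{\inf_j\limsup_nM_n1_{A_j}>0\}$ is exceptional, hence $u_i$-null. By dominated convergence, $P_i(A_j)\rightarrow0$. So $P_1,\dots,P_r$ are ergodic invariant probability measures. They are distinct because $P_i(E_i)=1$.

Next, suppose that $P_i(A)=0$ for all $i\leq r$. We argue as in \cite[Section 2]{FHLZ1}. The event $E=\limsup_n\tau^{-n}A$ belongs to $\G$, and $u_i(E)=P_i(E)=0$ for $i\leq r$. By invariance, (\ref{eq:fatou}), and (\ref{eq:reg}),
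\begin{equation*}
\bn(A)=\limsup\nolimits_n\bn(\tau^{-n}A)\leq\bn(E)=0.
\end{equation*}
Since $\nu$ is continuous, the average of the $P_i$ controls $\nu$. This proves (iii).

\smallskip

1. Add the sets $E_i$ with $i>r$ to $E_1$. By Birkhoff's theorem, the event on which $M_nf$ does not converge to $f^\star$ is null for each $P_i$. So it is $\bn$-null.

\smallskip

2. If $\bn$ is subadditive, then $\bn=\max_{i\leq q}u_i$ on $\G$. Since $\bn(N_0)=0$, all indices are regular. Thus $\bn=\max_iP_i$ and $\nu=\min_iP_i$ on $\G$. The two Choquet integrals of $f^\star$ are therefore its largest and smallest values.\epf

\pf{Proof of Theorem \ref{thm:sub}}Consider the factor generated by $\{S_n\}$. For $c\in\N$, let $X_c$ be the Borel set of the $x\in X$ such that $\limsup_nM_n\tilde S_1^+(x)\leq c$ and
\begin{equation*}
\tilde S_{n+k}(T^lx)\leq\tilde S_n(T^lx)+\tilde S_k(T^{n+l}x)\qquad\forall n,k\geq1,\ \forall l\geq0.
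\end{equation*}
Let $Z_c$ be the set of $x\in X_c$ at which $\tilde S_n/n$ has no limit in $[-\infty,\infty)$. The event in the statement is contained in $g^{-1}(\bigcup_cZ_c)$.

Let $Q$ be a $T$-invariant probability measure with $Q(X_c)>0$. Since $X_c\subseteq T^{-1}X_c$, the conditional measure $Q_c=Q(\cdot\mid X_c)$ is invariant. Birkhoff's theorem, applied to the truncations of $\tilde S_1^+$, gives $\int\tilde S_1^+dQ_c\leq c$. By Kingman's theorem (see \cite[Theorem 10.1]{Wal}), $Q_c(Z_c)=0$. So $\bigcup_cZ_c$ is null for all invariant probability measures, and Proposition \ref{pro:transfer} applies. The last assertion is Kingman's theorem for $P$.\epf

\pf{Proof of Theorem \ref{thm:SLLN}}The law $\nu_{\mathbf{f}}$ is continuous. If $m$ controls $\nu$, then $m\circ\mathbf{f}^{-1}$ controls $\nu_{\mathbf{f}}$. The Borel sets whose $\nu_{\mathbf{f}}$-capacity is preserved by the shift form a monotone class, which contains the cylinders by stationarity. So $\nu_{\mathbf{f}}$ is shift invariant. Apply Theorems \ref{thm:control} and \ref{thm:erg} to the first coordinate.\epf

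\pf{Proof of Theorem \ref{thm:counter}}Take $\varphi$ from Lemma \ref{lem:tal}, and let $\Lambda=\gamma^{\N}$. For a Borel set $D\subseteq\Gamma^{\N}\times\Gamma$, the function $z\mapsto\varphi(\{x:(z,x)\in D\})$ is Borel: this is clear for clopen $D$, and it passes to monotone limits. For a Borel set $A\subseteq\Gamma^{\N}$, define
\begin{equation*}
A_z=\{x\in\Gamma:(z_n+x)_{n\in\N}\in A\},\qquad\rho(A)=\int\varphi(A_z)\,d\Lambda(z).
\end{equation*}
Then $\rho$ is a subadditive capacity. It is continuous by dominated convergence, hence countably subadditive. It is invariant under every injective reindexing of the coordinates, because $\Lambda$ is.

\smallskip

\textit{Step 1. If $A$ is a tail event, then $\rho(A)=0$ or $\rho(A^c)=0$.}

The set $A_z$ does not change when finitely many coordinates of $z$ are changed. By Kolmogorov's zero--one law, there is a set $Y$ with $\Lambda(Y)=1$ on which $z\mapsto\varphi(A_z\sd C)$ is constant for each of the countably many $C\in\mathcal{B}$. Since $\mathcal{B}$ is dense, $\varphi(A_z\sd A_{z'})=0$ for all $z,z'\in Y$. Fix $z^0\in Y$.

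Given $g\in\Gamma$, the invariance of $\Lambda$ yields $z\in Y$ such that $z'=(z_n-g)_n\in Y$. Since $A_{z'}=A_z+g$, Lemma \ref{lem:tal}(a) gives $\varphi(A_{z^0}\sd(A_{z^0}+g))=0$. By Lemma \ref{lem:tal}(c), either $A_{z^0}$ or its complement is $\varphi$-null. The same alternative then holds for all $z\in Y$, which proves Step 1.

\smallskip

\textit{Step 2. There is a Borel set $B\subseteq\Gamma$ such that, outside a $\rho$-null set, $\frac1n\sum_{i=1}^n1_B(\omega_i)$ has lower limit $0$ and upper limit $1$.}

We construct compact $\gamma$-null sets $\emptyset=K_0\subseteq K_1\subseteq\cdots$ and integers $n_1<n_2<\cdots$. Given $K_{k-1}$, choose a clopen set $C\supseteq K_{k-1}$ with $\gamma(C)<1/k$. This set has finitely many translates. By the classical law of large numbers, for $n_k$ large,
\begin{equation*}
\Lambda\left(\left\{z:\max_{x\in\Gamma}\frac1{n_k}\sum_{i=1}^{n_k}1_C(z_i+x)>\frac1k\right\}\right)\leq2^{-k}.
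\end{equation*}
Next, by Lemma \ref{lem:tal}(b), choose a compact $\gamma$-null set $K_k\supseteq K_{k-1}$ with $\varphi(K_k^c)\leq2^{-k}/n_k$. By Lemma \ref{lem:tal}(a), $\rho(\{\omega:\omega_i\notin K_k\})=\varphi(K_k^c)$ for each $i$.

Let $R_k$ be the event that $\omega_1,\dots,\omega_{n_k}$ all lie in $K_k$, and at most $n_k/k$ of them lie in $K_{k-1}$. The two estimates give $\rho(R_k^c)\leq2^{-k+1}$. So, outside a $\rho$-null set, $R_k$ occurs for all large $k$. Define
\begin{equation*}
B=\bigcup_{k\text{ even}}(K_k\setminus K_{k-1}).
\end{equation*}
On $R_k$, the average $\frac1{n_k}\sum_{i=1}^{n_k}1_B(\omega_i)$ is at least $1-1/k$ if $k$ is even, and at most $1/k$ if $k$ is odd. This proves Step 2.

\smallskip

\textit{Step 3. Conclusion.} Let $\mu$ be the image of $\rho$ under $\omega\mapsto(1_B(\omega_n))_n$, and define $\nu$ by $\bn=\min\{2\mu,1\}$. Then $\nu$ is a continuous capacity, and $\bn$ is subadditive and has the same null sets as $\mu$. Point 2 follows from the invariance of $\rho$, and points 3 and 4 follow from Steps 1 and 2. Finally, if $A$ and $A'$ are disjoint, then $\mu(A^c)+\mu(A'^c)\geq1$, so that $\nu(A)=0$ or $\nu(A')=0$. By monotonicity, $\nu$ is superadditive.\epf

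\begin{thebibliography}{99}

\bibitem{CMM} S. Cerreia-Vioglio, F. Maccheroni, and M. Marinacci, \emph{Ergodic theorems for lower probabilities}, Proc. Amer. Math. Soc. 144 (2016), 3381--3396. Theorem numbers refer to arXiv:1508.01329.

\bibitem{Cho} G. Choquet, \emph{Theory of capacities}, Ann. Inst. Fourier 5 (1953/54), 131--295.

\bibitem{FHLZ1} C. Feng, W. Huang, C. Liu, and H. Zhao, \emph{Ergodicity and mixing of invariant capacities and applications}, arXiv:2411.00663.

\bibitem{FHLZ2} C. Feng, W. Huang, C. Liu, and H. Zhao, \emph{Finite ergodic components for upper probabilities}, arXiv:2411.02030.

\bibitem{FWZ} C. Feng, P. Wu, and H. Zhao, \emph{Ergodicity of invariant capacities}, Stochastic Process. Appl. 130 (2020), 5037--5059.

\bibitem{GF} Y. L. Grize and T. L. Fine, \emph{Continuous lower probability-based models for stationary processes with bounded and divergent time averages}, Ann. Probab. 15 (1987), 783--803.

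\bibitem{HLPQ} W. Huang, C. Liu, S. Peng, and B. Qu, \emph{Ergodicity and mixing of sublinear expectation system and applications}, arXiv:2411.03512.

\bibitem{KR} N. J. Kalton and J. W. Roberts, \emph{Uniformly exhaustive submeasures and nearly additive set functions}, Trans. Amer. Math. Soc. 278 (1983), 803--816.

\bibitem{KF} A. Kumar and T. L. Fine, \emph{Stationary lower probabilities and unstable averages}, Z. Wahrsch. Verw. Gebiete 69 (1985), 1--17.

\bibitem{MM} M. Marinacci and L. Montrucchio, \emph{Introduction to the mathematics of ambiguity}, in Uncertainty in Economic Theory (I. Gilboa, ed.), Routledge, 2004.

\bibitem{PF} A. Papamarcou and T. L. Fine, \emph{Stationarity and almost sure divergence of time averages in interval-valued probability}, J. Theoret. Probab. 4 (1991), 239--260.

\bibitem{Sel} O. Selim, \emph{On submeasures on Boolean algebras}, arXiv:1212.6822.

\bibitem{SS} Y. Sheng and Y. Song, \emph{Continuous ergodic capacities}, Proc. Amer. Math. Soc. 152 (2024); arXiv:2303.02541.

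\bibitem{Tal} M. Talagrand, \emph{Maharam's problem}, Ann. of Math. 168 (2008), 981--1009.

\bibitem{Wal} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{YH} K. Yosida and E. Hewitt, \emph{Finitely additive measures}, Trans. Amer. Math. Soc. 72 (1952), 46--66.

\bibitem{Zha} L.-X. Zhang, \emph{The law of large numbers for non-additive capacities without continuity}, arXiv:2610.27717.

\end{thebibliography}

\end{document}
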